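# Infinite braids and the Jones–Wenzl projector: a proof by the first Reidemeister move

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rozansky proved that the Bar-Natan complexes of torus braids converge to a categorified Jones–Wenzl projector. We show that this follows from the first Reidemeister move alone. To leading order, a crossing acts on Temperley–Lieb diagrams as a diagonal projection, and the product of all these projections kills every diagram except the identity. The argument uses no braid relation and no property of the full twist, so it also proves the Islambouli–Willis extension to all complete infinite braids. A short computation with the second Reidemeister move then gives Rozansky's two-graded error estimate with his constants.

## 1. Statements

### Notation

Fix $n\ge2$. A *diagram* is a crossingless tangle in a rectangle with no closed components. The product $AB$ is $A$ stacked on top of $B$. The diagram $\cap_i$ joins the bottom endpoints $i,i+1$ and has all other strands going through. Its reflection is $\cup_i$, and $U_i=\cup_i\cap_i$.

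A diagram *has a cap at $i$* if it is of the form $\mu\cap_i$. Every $(n,n)$-diagram other than the identity $1$ has a cap (take an innermost bottom arc), and likewise a cup.

We work in Bar-Natan's additive category of dotted cobordisms over $\mathbb Z$ [BN1, §11.2]. It has the delooping isomorphism $\bigcirc\cong q^{-1}\emptyset\oplus q\,\emptyset$ [BN2]. The birth of the circle is the inclusion of the first summand, and its death is the projection onto the second. So every object is a finite sum of shifted diagrams $q^j\lambda$.

Differentials lower the homological degree, and complexes are bounded below. We write $t$ for the shift up by one and $\simeq$ for homotopy equivalence. Put
$$x=tq,\qquad y=tq^2 .$$
The normalized complex of a negative crossing is the cone of the saddle,
$$T_i=\operatorname{Cone}(qU_i\to1).$$
It has the subcomplex $1$, with quotient $xU_i$. For a word $w=i_1\cdots i_k$ in the letters $1,\dots,n-1$, put $T_w=T_{i_1}\cdots T_{i_k}$. Its degree-zero term is a subcomplex $1\subset T_w$.

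Call $w$ *complete* if it contains every letter. Let $c(w)$ be the largest number of disjoint complete blocks of consecutive letters in $w$.

**Models.** Let $[Y]$ be the formal sum of the terms $t^rq^j\lambda$ of a complex $Y$, with multiplicity. We call $u$ a *model* of $Y$, and write $Y\rightsquigarrow u$, if $u=[Y']$ for some $Y'\simeq Y$.

Let $J_r$ be the set of finite sums of terms
$$x^ay^b\lambda\qquad\text{with } a,b\ge0,\quad a+b\ge r,\quad \lambda \text{ a diagram with $n$ bottom endpoints and a cap.}$$
Let $\hat J_r$ also allow infinite sums with finitely many terms in each degree. Put $J=J_0$ and $\hat J=\hat J_0$. The monomials $x^ay^b$ are exactly the $t^rq^j$ with $0\le r\le j\le2r$. So for a complex of $(n,n)$-diagrams, $[Y]\in\hat J$ says that $Y$ is *1-cut and angle-shaped* in Rozansky's terminology.

**Limits.** The *order* $|Y|$ is the supremum of those $r$ for which $Y$ is equivalent to a complex vanishing in degrees $<r$. Clearly $|YZ|\ge|Y|+|Z|$. As in [R], a *limit* of a system $f_m\colon X_m\to X_{m+1}$ is a complex $P$ with chain maps $g_m\colon X_m\to P$ such that $g_{m+1}\circ f_m$ is homotopic to $g_m$ and $|\operatorname{Cone}g_m|\to\infty$.

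### The theorems

Given words $w_1,w_2,\dots$, put
$$X_0=1,\qquad X_{m+1}=T_{w_{m+1}}X_m,\qquad c_m=c(w_m\cdots w_1).$$
Let $f_m\colon X_m\to X_{m+1}$ be induced by $1\subset T_{w_{m+1}}$. Rozansky's system is the case in which every $w_m$ is the full twist $(1\,2\cdots(n-1))^n$.

**Theorem A.** *Suppose that every letter occurs in infinitely many $w_m$, so that $c_m\to\infty$.*

1. *The system has a limit $P$ such that $[P]\in1+x\hat J$ and $\operatorname{Cone}g_m$ has a model in $x\hat J_{c_m}$.*
2. *Every limit satisfies $\cap_iP\simeq0\simeq P\cup_i$ for all $i$.*
3. *Every limit satisfies $PP\simeq P$. Any two limits are equivalent, even for different sequences of words. For a fixed sequence, the homotopy type of $\operatorname{Cone}g_m$ does not depend on the limit chosen.*
4. *The Euler characteristic $\chi(P)$ is the $q$-expansion of the Jones–Wenzl projector, and $\chi(X_m)\equiv\chi(P)\pmod{q^{c_m+1}}$.*

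**Theorem B.** *Suppose that every $w_m$ is the full twist, and put $z=x^{2n-4}y^2=t^{2n-2}q^{2n}$. Then $\operatorname{Cone}f_m$ has a model in $xz^mJ$, and $\operatorname{Cone}g_m$ has a model in $xz^m\hat J$.*

Together these contain Rozansky's main theorem with all its estimates. Section 7 gives the dictionary.

## 2. Earlier proofs, and what is new

Categorified Jones–Wenzl projectors were constructed by Cooper–Krushkal [CK], Frenkel–Stroppel–Sussan [FSS] and Rozansky [R]. Stabilization for torus links goes back to Stošić [S]. The closest earlier arguments that I know are the following.

- **Rozansky [R]** slides systems of caps through full twists by a framed isotopy and tracks the degree shifts. He then applies a general theory of Cauchy systems, which he develops for the purpose. Hogancamp [H1] proves the Soergel bimodule analogue using mapping telescopes.
- **Libedinsky–Williamson [LW]** give a short convergence proof for powers of the half twist in the Hecke category. They use the braid relations to move any chosen generator to the end of the half twist, and then apply the analogue of the first Reidemeister move. This gains one homological degree per half twist.
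- **Islambouli–Willis [IW]** prove that every complete infinite braid converges to the projector. They start from Rozansky's theorem, find a torus braid inside the given braid, resolve the other crossings, and count Reidemeister moves in the resulting multicone.
- **Hogancamp [H2]** obtains the projector very simply from a bar construction, or as an infinite power of a two-term complex. That construction replaces the braid complex by a different complex.

The new step here is Lemma 3(b). The rewriting rule in that lemma is Rozansky's [R, proof of Theorem 4.1], and he uses it to bound $q$-degrees. The observation is that *this rule already forces convergence*. It is unnecessary to move a cap through the braid, or to move a crossing next to the cap. This simplifies the proof in three ways.

- Theorem A needs one cancellation in a two-term complex. It does not use the second or third Reidemeister move, the invertibility of $T_i$, or any property of twists.
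- All complete infinite braids are handled at once, with no comparison to the torus braid. This includes fractional twists, for which [R] omits even the decategorified proof as more technical.
- Theorem B adds only the second Reidemeister move, applied to a single cap. Isotopy invariance, framings and the third move are not used anywhere.

The homological bookkeeping in Section 3 is standard, and Lemma 2 is a condensed form of Rozansky's construction of a limit. We get uniqueness from the device $P\simeq PP'\simeq P'$ of [CK], so no general theory of limits is needed.

## 3. Bookkeeping

We use the triangulated structure of the homotopy category. In particular, the cone of a degreewise split inclusion is equivalent to the quotient, and a map is an equivalence exactly when its cone is contractible. We also use Gaussian elimination [BN2]: two summands joined by an invertible component of the differential can be cancelled without changing the homotopy type.

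**Lemma 1.**

(a) *Let $f\colon A\to B$ be a chain map with $\operatorname{Cone}f\rightsquigarrow v$. Then there are a degreewise split inclusion $A\subset B'$ with $[B'/A]=v$ and an equivalence $B\to B'$ carrying $f$ to this inclusion up to homotopy. Hence $A\rightsquigarrow u$ implies $B\rightsquigarrow u+v$, and $|B|\ge\min(|A|,|\operatorname{Cone}f|)$.*

(b) *Suppose $Y\rightsquigarrow\sum s_k\lambda_k$, a finite sum in which the $s_k$ are monomials in $t,q$. If $\lambda_kZ\rightsquigarrow u_k$ for each $k$, then $YZ\rightsquigarrow\sum s_ku_k$. The same holds with $Z$ on the left.*

(c) *If $|Y|=\infty$, then $Y\simeq0$.*

*Proof.* (a) Choose $Q\simeq\operatorname{Cone}f$ with $[Q]=v$. Rotating the triangle $A\to B\to Q\to tA$ identifies $B$ with the cone $B'$ of a map $t^{-1}Q\to A$, and $f$ with the inclusion of $A$. For the last sentence, first replace $A$ by an equivalent complex.

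(b) We may assume $[Y]=\sum s_k\lambda_k$. Filtering $Y$ by homological degree gives a finite, degreewise split filtration of $YZ$. Its quotients are direct sums of the complexes $s_k\lambda_kZ$. Apply (a) repeatedly.

(c) For each object $M$, the complex of abelian groups $\operatorname{Hom}(M,Y)$ is exact. We construct $h_r\colon Y_r\to Y_{r+1}$ with $dh_r+h_{r-1}d=\mathrm{id}$, starting with $h_r=0$ for $r\ll0$. By induction,
$$d(\mathrm{id}-h_{r-1}d)=h_{r-2}d^2=0.$$
So $\mathrm{id}-h_{r-1}d$ is a cycle in $\operatorname{Hom}(Y_r,Y)$, and it equals $dh_r$ for some $h_r$. ∎

**Lemma 2.** *Suppose $\operatorname{Cone}f_m\rightsquigarrow u_m$, where the lowest homological degree in $u_m$ tends to infinity. Then there is a limit with*
$$[P]=1+\sum_{k\ge0}u_k,\qquad \operatorname{Cone}g_m\rightsquigarrow\sum_{k\ge m}u_k .$$

*Proof.* Put $P_0=X_0=1$. Given an equivalence $P_m\simeq X_m$, apply Lemma 1(a) to the composite $P_m\to X_m\to X_{m+1}$. This gives $P_{m+1}\supset P_m$ with $[P_{m+1}/P_m]=u_m$, and an equivalence $X_{m+1}\simeq P_{m+1}$ under which $f_m$ is homotopic to the inclusion.

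The chain $P_0\subset P_1\subset\cdots$ is eventually constant in each degree. Let $P$ be its union, and let $g_m$ be the composite $X_m\to P_m\subset P$. Then $\operatorname{Cone}g_m\simeq P/P_m$. ∎

## 4. The key lemma

The tangle $\cap_iU_i$ is $\cap_i$ together with a circle. Delooping gives
$$\cap_iT_i\cong\big(q^2\cap_i\oplus\,\cap_i\longrightarrow\cap_i\big).$$
The second component is a birth followed by a merge, which is the identity. Cancelling it gives the first Reidemeister move:
$$\cap_iT_i\simeq y\,\cap_i.\tag{R1}$$

For diagrams with any number of endpoints, define
$$\lambda\tau_i=\begin{cases}y\,\lambda&\text{if $\lambda$ has a cap at $i$,}\\ \lambda+x\,\lambda U_i&\text{otherwise.}\end{cases}$$
In the second case $\lambda U_i$ contains no circle, so it is a diagram, and it has a cap at $i$. Extend $\tau_i$ linearly over $\mathbb N[x,y]$. For $w=i_1\cdots i_k$ put $\tau_w=\tau_{i_1}\cdots\tau_{i_k}$, acting on the right.

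**Lemma 3.**

(a) *For every diagram $\lambda$ and word $w$, on any number of strands, $\lambda T_w\rightsquigarrow\lambda\tau_w$.*

(b) *If $Y$ has a model in $J$, then $YT_w$ has a model in $J_{c(w)}$.*

*Proof.* (a) Let $w=i$ be a single letter. If $\lambda$ has a cap at $i$, the claim is (R1). Otherwise it is the definition of $T_i$. Lemma 1(b) gives the general case by induction on the length of $w$.

(b) Each $\tau_i$ preserves each $J_r$. Now set $x=y=0$. Then $\tau_i$ kills the diagrams with a cap at $i$ and fixes all other diagrams. Therefore, if $v$ is a complete word, $\tau_v$ kills every diagram that has a cap.

Restoring $x$ and $y$, this says that every term of $\lambda\tau_v$ is divisible by $x$ or $y$ whenever $\lambda$ has a cap. So $J_r\tau_v\subset J_{r+1}$, and hence $J\tau_w\subset J_{c(w)}$. Conclude by (a) and Lemma 1(b). ∎

For example, on three strands,
$$\cap_1\tau_2\tau_1=(\cap_1+x\cap_2)\tau_1=y\cap_1+\,x\cap_2+\,x^2\cap_1 .$$

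## 5. Proof of Theorem A

**(1) Existence.** The complex $T_{iw}=T_iT_w$ contains $T_w$, with quotient $xU_iT_w$. By Lemma 3(b), this quotient has a model in $xJ$. By induction on the length of $w$, the complex $T_w/1$ therefore has a model in $xJ$. Since
$$\operatorname{Cone}f_m\simeq(T_{w_{m+1}}/1)\,X_m,\tag{1}$$
Lemma 3(b) gives $\operatorname{Cone}f_m$ a model in $xJ_{c_m}$. The numbers $c_m$ are nondecreasing and tend to infinity, so Lemma 2 proves part 1.

**(2) Turnbacks.** Let $P$ be any limit. Lemma 3(b) gives $|\cap_iX_m|\ge c_m$. Applying Lemma 1(a) to $\cap_ig_m$, we get
$$|\cap_iP|\ge\min\big(c_m,\,|\operatorname{Cone}g_m|\big)\longrightarrow\infty .$$
So $\cap_iP\simeq0$ by Lemma 1(c).

Reflecting diagrams and cobordisms top to bottom reverses products and fixes each complex $T_i$. Reversing a word does not change $c$. Hence also $|X_m\cup_i|\ge c_m$, and $P\cup_i\simeq0$ in the same way.

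**(3) Idempotence and uniqueness.** Let $(P,g_m)$ and $(P',g'_m)$ be limits, possibly for different sequences of words. By part 2, $\lambda P'\simeq0$ for every $(n,n)$-diagram $\lambda\ne1$. Since $\operatorname{Cone}f_m$ has a finite model made of such diagrams, Lemma 1(b) gives $(\operatorname{Cone}f_m)P'\simeq0$. Thus every $f_mP'$ is an equivalence.

It follows that the complexes $\operatorname{Cone}(g_mP')\cong(\operatorname{Cone}g_m)P'$, for $m\ge0$, are all equivalent to each other. Their orders tend to infinity, so they are contractible by Lemma 1(c). Hence every $g_mP'$ is an equivalence. Symmetrically, so is every $Pg'_m$. Taking $m=0$ gives
$$P'\simeq PP'\simeq P .$$
This proves uniqueness, and the case $P'=P$ proves idempotence.

The identity $(Pg'_0)\circ g_m=(g_mP')\circ(X_mg'_0)$ now gives $\operatorname{Cone}g_m\simeq X_m\operatorname{Cone}g'_0$. With $P'$ fixed, the right side does not depend on $(P,g_m)$.

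**(4) Euler characteristic.** Recall that $\chi(Y)=[Y]|_{t=-1}$, which is defined when only finitely many terms have $q$-exponent below any given bound. It takes values in the Temperley–Lieb algebra over $\mathbb Z((q))$ with circle value $q+q^{-1}$. It is multiplicative and homotopy invariant. (Discarding all morphisms between diagrams with different $q$-shifts turns $Y$ into one complex of free abelian groups for each $q^j\lambda$, and $\chi(Y)$ records their Euler characteristics.)

Take $P$ as in part 1. The coefficient of $1$ in $\chi(P)$ is $1$, and $U_i\chi(P)=0=\chi(P)U_i$ by part 2. These properties characterize the Jones–Wenzl projector, since two elements $p,p'$ having them satisfy $p=pp'=p'$. Finally, $\chi(P)-\chi(X_m)=\chi(\operatorname{Cone}g_m)$ is divisible by $q^{c_m+1}$, by part 1. ∎

## 6. Proof of Theorem B

We need the second Reidemeister move in the form
$$\cap_iT_jT_i\simeq x\,\cap_j\qquad(|i-j|=1).\tag{R2}$$
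Indeed, $\cap_iU_j=\cap_j$ and $\cap_jU_i=\cap_i$, so after delooping the left side is
$$q^2\cap_i\longrightarrow q\cap_j\oplus\,q^2\cap_i\oplus\,\cap_i\longrightarrow\cap_i .$$
The component $q^2\cap_i\to q^2\cap_i$ is a split followed by a death. The component $\cap_i\to\cap_i$ is a birth followed by a merge. Both are $\pm\mathrm{id}$, and cancelling them leaves $x\cap_j$.

Let $C=T_1\cdots T_{n-1}$, so that $X_m=C^{nm}$. Let $D=T_1\cdots T_{n-3}$ be the corresponding complex on $n-2$ strands, with $D=1$ if $n\le3$. Crossings and caps on disjoint strands commute, by planar isotopy. Applying (R2) to the factors $T_{i-1}T_i$ of $C$ therefore gives
$$\cap_iC\simeq x\,D\,\cap_{i-1}\qquad(2\le i\le n-1).\tag{2}$$
Commuting distant crossings also gives
$$C^2\cong T_1\,(T_2T_1)(T_3T_2)\cdots(T_{n-1}T_{n-2})\,T_{n-1}.$$
Multiply on the left by $\cap_1$. Apply (R1), then (R2) once for each bracket, then (R1) again. The result is
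$$\cap_1C^2\simeq x^{n-2}y^2\,\cap_{n-1}.\tag{3}$$
Now write $C^n=C^{i-1}\,C^2\,C^{n-1-i}$. Using (3) on the middle factor and (2) on each of the other $n-2$ copies of $C$, we obtain
$$\cap_iC^n\simeq z\,D^{n-2}\,\cap_i\qquad(1\le i\le n-1).$$

Let $\lambda=\mu\cap_i$ be any diagram with a cap. Then $\lambda C^n\simeq z\,(\mu D^{n-2})\cap_i$. By Lemma 3(a) on $n-2$ strands, $\mu D^{n-2}$ has a model with coefficients in $\mathbb N[x,y]$. Multiplying on the right by $\cap_i$ creates a cap and no circle. So $\lambda C^n$ has a model in $zJ$.

By Lemma 1(b) and induction on $m$, if $Y$ has a model in $J$ then $YX_m$ has a model in $z^mJ$. Since $C^n/1$ has a model in $xJ$, formula (1) gives $\operatorname{Cone}f_m$ a model $u_m\in xz^mJ$.

Lemma 2 now produces a limit with $\operatorname{Cone}g_m\rightsquigarrow\sum_{k\ge m}u_k$. This sum lies in $xz^m\hat J$, because $z$ is a nonconstant monomial in $x,y$. By Theorem A(3), the same holds for every limit. ∎

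## 7. Dictionary with Rozansky's statements

Our homological degree $r$ is his degree $-r$. His additional $\mathbb Z/2$-degree equals the parity of the $q$-exponent on every term of a normalized braid complex. Its only effect is to replace $q$ by $-q$ in the Euler characteristic. The two ways of reading his elementary torus braid, $1\,2\cdots(n-1)$ and $(n-1)\cdots2\,1$, are exchanged by left–right reflection, so the choice is immaterial.

With these conventions, and with every $w_m$ the full twist, $(X_m,f_m)$ is his system $\mathcal B_n$ and $P$ is his $\mathbf P_n^-$. The numbering below is that of the arXiv version.

| Statement in [R] | Here |
|---|---|
| $\mathcal B_n$ has a limit, unique up to equivalence | Theorem A(1), (3) |
| The limit kills caps and cups and is idempotent (Theorem 2.7) | Theorem A(2), (3) |
| $\operatorname{Cone}f_m$ is a 1-cut angle-shaped complex shifted by $t^{2m(n-1)+1}q^{2mn+1}$ (Theorem 4.4) | Theorem B; this shift is $xz^m$ |
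| The same holds for $\operatorname{Cone}g_m$ (Theorem 2.8) | Theorem B |
| The limit categorifies the projector, and the normalized brackets converge to it (Corollary 2.9, Theorem 2.2) | Theorem A(4) |
| Convergence for fractional twists (stated without proof after Theorem 2.2) | Theorem A with $w_m=1\,2\cdots(n-1)$ |

The statements for crossings of the opposite sign follow by applying the duality that reverses cobordisms and both gradings. These are Rozansky's statements about $\mathbf P_n^+$ and Theorem 1.1 of [IW].
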